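# Goujard's criterion for Teichmüller curves via the Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a hyperbolic curve $C$ in $\mathcal M_g$, a line bundle of abelian differentials has degree at most $-\chi(C)/2$. Equality holds exactly for the tautological bundle of a Teichmüller curve. We derive the bound, the equality case and the identification of the bundle from one application of the Cauchy–Schwarz inequality. The two classical inputs, Royden's inequality and the Chern–Weil formula at the cusps, are also proved.

## 1. Introduction

Fix $g\ge2$. Let $C$ be the normalization of an irreducible algebraic curve in $\mathcal M_g$, viewed as an orbifold, with orbifold Euler characteristic $\chi(C)$. The flat bundle $H^1$ over $C$, with fibres $H^1(X,\mathbb C)$, carries the flat Hermitian form
$$(a,b)=\frac i2\int_X a\wedge\bar b .$$
This form is positive on the holomorphic subbundle $H^{1,0}$.

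By a *line bundle of abelian differentials* we mean a holomorphic line subbundle $\mathcal L\subset H^{1,0}$ that extends over the cusps to a line subbundle $\widehat{\mathcal L}$ of the Deligne extension of $H^1$. Degrees are orbifold degrees.

**Theorem.**

1. *If $\chi(C)\ge0$, then $C$ is not a Teichmüller curve.*
2. *If $\chi(C)<0$, then every line bundle of abelian differentials $\mathcal L$ satisfies*
$$\deg\widehat{\mathcal L}\le-\chi(C)/2 .$$
*If equality holds, then $C$ is a Teichmüller curve generated by an abelian differential, and $\mathcal L$ is its tautological bundle.*
3. *Over a Teichmüller curve generated by an abelian differential, $H^1$ has a flat orthogonal summand $\mathbb L=\mathbb L^{1,0}\oplus\mathbb L^{0,1}$ of signature $(1,1)$ with $\deg\widehat{\mathbb L^{1,0}}=-\chi(C)/2$.*

Goujard's theorem [G] is this statement for $\mathcal L=\mathbb L^{1,0}$, where $\mathbb L$ is a summand of signature $(1,r-1)$, $r\ge 2$, of the variation of Hodge structure $H^1$. The extension of $\mathbb L^{1,0}$ is the standard one [S], whose degree appears in her statement.

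### Previous proofs

Goujard's proof is dynamical. It uses Royden's theorem [R], Forni's estimate for the Hodge norm [F], the ergodic theorems of Birkhoff and Oseledets, the symmetry of the Lyapunov spectrum, the Kontsevich formula, and Peters' degree formula [P].

The shortest route I know in the literature is that of Möller [Mö, Theorems 2.13 and 5.3], recast in terms of period maps by Wright [W]. To obtain the whole theorem it takes four steps.

- **(a)** The Arakelov inequality gives the bound. Equality produces a maximal Higgs summand of rank two ([VZ]; see also [LTZ, §2]), and hence a period function that is an isometry. Alternatively, one can use the degree formula and the Schwarz lemma for the period map.
- **(b)** By Royden's theorem, the universal cover of $C$ embeds isometrically in Teichmüller space.
- **(c)** By Teichmüller's theorem, such an isometric disc is a Teichmüller disc.
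- **(d)** The Ahlfors–Rauch variational formula identifies the generating differential (compare [Mc, §4]).

Recently, Hu–Zuo [HZ] and Hu–Lü–Zuo [HLZ] extended the criterion to quadratic and pluricanonical differentials, using cyclic covers and Simpson's theory of Higgs bundles.

### What is new

The statement is known, and the contribution here is the proof in §3. The one-line estimate (1) below replaces steps (a), (c) and (d) together. Its equality case exhibits the affine deformation $\omega+t\bar\omega$ explicitly.

The proof uses no ergodic theory, Higgs bundles, semisimplicity, geometry of period domains, variational formula for periods, or Teichmüller's existence and uniqueness theorems. It retains one inequality from Royden's theorem and the degree formula. Both are proved in §4, so neither is used as a black box.

Several ideas have classical sources. Estimate (1) is a form of the quasi-invariance of the Dirichlet integral (see [Mi]), and is related to Forni's estimate and to Kra's work on abelian Teichmüller discs [K]. Step 2 uses Calabi's polarization trick [C]. Section 4.1 is Royden's argument, based on Ahlfors' method [A], arranged on the cotangent bundle.

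## 2. Background

We use the following foundations of Teichmüller theory; see [H].

Let $\mathcal T$ be Teichmüller space. The markings identify all the spaces $H^1(X,\mathbb C)$ with one vector space $V$, and the subspaces $H^{1,0}(X)\subset V$ vary holomorphically.

A Beltrami differential $\mu$ on $X$ with $\|\mu\|_\infty<1$ defines a point $X^\mu\in\mathcal T$. The Teichmüller distance is
$$d(X,Y)=\min\{\operatorname{artanh}\|\mu\|_\infty : X^\mu=Y\},$$
where the minimum is attained by compactness of quasiconformal maps.

The map $\mu\mapsto X^\mu$ is a holomorphic submersion. Write $\mu\mapsto[\mu]$ for its derivative at $0$. The cotangent bundle of $\mathcal T$ is the bundle $\mathcal Q$ of holomorphic quadratic differentials, with pairing $\langle[\mu],q\rangle=\int\mu q$. Put $\|q\|_1=\int|q|$.

The *Teichmüller disc* of a nonzero quadratic differential $q$ on $X$ is
$$f_q:\mathbb D\to\mathcal T,\qquad f_q(t)=X^{t\bar q/|q|}.$$
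It is obtained by replacing each flat chart $z$ of $q$ by $z+t\bar z$. The differentials $q_t=(dz+t\,d\bar z)^2$ form a holomorphic lift of $f_q$ to $\mathcal Q$, and
$$\|q_t\|_1=(1-|t|^2)\|q\|_1 .$$
If $q=\omega^2$, then $\bar q/|q|=\bar\omega/\omega$, and the *tautological bundle* is spanned by $\omega+t\bar\omega$.

The curve $C$ is a *Teichmüller curve* if its universal cover, mapped to $\mathcal T$, is a Teichmüller disc. Such a curve is a hyperbolic orbifold of finite area, so $\chi(C)<0$ by Gauss–Bonnet. This is part 1 of the Theorem.

From now on $\chi(C)<0$. The universal cover of $C$ is then $\mathbb D$, and we have a holomorphic lift
$$f:\mathbb D\to\mathcal T,\qquad f(t)=X_t .$$
As usual ([G, §5], [Mö, §1.4]), we compute degrees on a finite orbifold cover that has no cone points and has unipotent monodromy at the cusps. This multiplies $\deg\widehat{\mathcal L}$ and $\chi(C)$ by the same number and leaves $f$ unchanged.

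## 3. Proof of the Theorem

Let $s_t\in V$ be a local nonvanishing holomorphic section of $\mathcal L$ over $\mathbb D$. With $t=x+iy$, set
$$u(t)=\log\frac{(s_t,s_t)}{1-|t|^2},\qquad \Theta=\frac1{4\pi}\,\Delta u\;dx\wedge dy .$$
Changing $s$, or changing $t$ by an automorphism of $\mathbb D$, adds a harmonic function to $u$. So $\Theta$ is a well-defined smooth 2-form on $C$.

The two classical facts, proved in §4, are the following.

**(A)** *For every holomorphic $f:\mathbb D\to\mathcal T$, we have $d(f(0),f(t))\le\operatorname{artanh}|t|$.*

**(B)** *If $\Theta\ge0$, then $\displaystyle\int_C\Theta=-\chi(C)/2-\deg\widehat{\mathcal L}$.*

**Lemma.** *Let $\omega\in H^{1,0}(X_0)$ and $\sigma\in H^{1,0}(X_t)$ satisfy $(\omega,\omega)=(\sigma,\omega)=1$. Then*
$$(\sigma,\sigma)\ge1-|t|^2 .$$
*If equality holds, there is a constant $c$ with $|c|=|t|$ such that $\sigma=\omega+c\bar\omega$ in $V$ and $X_t=X_0^{\,c\bar\omega/\omega}$.*

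*Proof.* By (A), there is a quasiconformal map $h:X_0\to X_t$, compatible with the markings, whose Beltrami differential satisfies $|\mu|\le|t|$. The pullback $h^*\sigma$ is a closed $L^2$ form in the class $\sigma$. Write $h^*\sigma=\alpha+\beta$, with $\alpha$ of type $(1,0)$ and $\beta=\mu\alpha$ of type $(0,1)$.

We have $(\alpha,\omega)=(\sigma,\omega)=1$, so by Cauchy–Schwarz the $L^2$ norm $\|\alpha\|$ is at least $1$. Therefore
$$(\sigma,\sigma)=\|\alpha\|^2-\|\beta\|^2\ \ge\ (1-|t|^2)\|\alpha\|^2\ \ge\ 1-|t|^2. \tag{1}$$

If equality holds, then $\alpha=\omega$ and $|\beta|=|t||\omega|$ almost everywhere. The $(0,1)$-form $\beta=h^*\sigma-\omega$ is closed, so it is antiholomorphic by Weyl's lemma. The meromorphic function $\bar\beta/\omega$ has constant modulus $|t|$, so it is constant. Thus $\beta=c\bar\omega$ with $|c|=|t|$, and $\mu=c\bar\omega/\omega$. ∎

**Step 1: the bound.** Given a point of $C$, choose the coordinate $t$ so that $0$ lies over it. Take a local section $s$ such that $\omega=s_0$ has $(\omega,\omega)=1$. After dividing $s_t$ by the holomorphic function $(s_t,\omega)$, we may assume $(s_t,\omega)=1$.

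The Lemma gives $u(t)\ge0=u(0)$, so $\Delta u(0)\ge0$. Hence $\Theta\ge0$ everywhere, and (B) gives $\deg\widehat{\mathcal L}\le-\chi(C)/2$.

**Step 2: the equality case.** If equality holds, then $\Theta=0$ by (B). Take a nonvanishing holomorphic section $s$ on all of $\mathbb D$. Then $u$ is harmonic, say $u=2\operatorname{Re}G$ with $G$ holomorphic. Replacing $s$ by $e^{-G}s$, we get
$$(s_t,s_t)=1-|t|^2 .$$
Expand $s_t=\sum a_nt^n$ and put $\omega=a_0$. Comparing the coefficients of $t^n\bar t^{\,0}$ gives $(\omega,\omega)=1$ and $(a_n,\omega)=0$ for $n\ge1$. Hence $(s_t,\omega)=1$.

So equality holds in the Lemma for every $t$, and
$$s_t=\omega+c(t)\bar\omega,\qquad X_t=X_0^{\,c(t)\bar\omega/\omega},\qquad |c(t)|=|t| .$$
Since $s$ is holomorphic, so is $c$. After a rotation of $\mathbb D$ we therefore have $c(t)=t$. Thus $f$ is the Teichmüller disc of $\omega^2$, and $\mathcal L$ is spanned by $\omega+t\bar\omega$. This proves part 2.

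**Step 3: the converse.** Let $C$ be generated by $\omega$, with $(\omega,\omega)=1$. Let $\mathbb L$ be the sum of the tautological bundle and its complex conjugate. Its fibre at every $t\in\mathbb D$ is the same plane $\mathbb C\omega\oplus\mathbb C\bar\omega\subset V$. So $\mathbb L$ is flat of signature $(1,1)$, and $H^1=\mathbb L\oplus\mathbb L^\perp$.

The section $s_t=\omega+t\bar\omega$ of $\mathbb L^{1,0}$ has $(s_t,s_t)=1-|t|^2$. Hence $\Theta=0$, and (B) gives $\deg\widehat{\mathbb L^{1,0}}=-\chi(C)/2$. This proves part 3. ∎

## 4. Proofs of the two classical facts

### 4.1. Proof of (A)

*The norm.* The function $\|q\|_1$ is $C^1$ on $\mathcal Q$ minus the zero section. To see this, trivialize the universal curve smoothly near a point of $\mathcal T$. The integrand $|q|$ is locally Lipschitz in all variables, and it is smooth away from the finitely many zeros of $q$. Dominated convergence then gives both the existence and the continuity of the derivative.

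Let $\|\xi\|$ be the dual norm on tangent vectors; it is continuous on the tangent bundle. Given $\xi$ with $\|\xi\|=k$, choose $q$ with $\|q\|_1=1$ and $\langle\xi,q\rangle=k$. On the fibre of $\mathcal Q$, the function $p\mapsto k\|p\|_1-\operatorname{Re}\langle\xi,p\rangle$ has a minimum at $q$. Its derivative vanishes there, so $\operatorname{Re}\langle\xi,p\rangle=k\operatorname{Re}\int p\,\bar q/|q|$ for all $p$. That is,
$$\xi=[k\bar q/|q|]=k\,f_q'(0). \tag{2}$$

*The infinitesimal inequality.* We claim that
$$(1-|t|^2)\,\|f'(t)\|\le1. \tag{3}$$
Replacing $f(t)$ by $f(rt)$ and letting $r\uparrow1$, we may assume that $f$ is holomorphic near $\overline{\mathbb D}$. The left side of (3) then attains its maximum $k$ inside $\mathbb D$. We may assume $k>0$ and, after an automorphism of $\mathbb D$, that the maximum is at $0$. Take $q$ as in (2) for $\xi=f'(0)$.

In holomorphic bundle coordinates on $\mathcal Q$, write $q_t=(f_q(t),\eta(t))$, and put $p_t=(f(t),\eta(kt))$. By (2), $p_t-q_{kt}=bt^2+O(|t|^3)$ for some vector $b$. Since the norm is $C^1$, there is $a\in\mathbb C$ with
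$$\log\|p_t\|_1=\log(1-k^2|t|^2)+\operatorname{Re}(at^2)+o(|t|^2).$$
By maximality of $k$,
$$\log k\ \ge\ \log(1-|t|^2)+\log|\langle f'(t),p_t\rangle|-\log\|p_t\|_1 .$$
The middle term on the right is harmonic near $0$ and equals $\log k$ at $0$. Averaging over the circle $|t|=\varepsilon$ gives
$$0\ge(k^2-1)\varepsilon^2+o(\varepsilon^2).$$
So $k\le1$, which proves (3).

*Integration.* Let $\gamma$ be a smooth path in $\mathcal T$ with $\gamma(0)=X$. By (2), $\gamma'(0)=[\mu]$ with $\|\mu\|_\infty=\|\gamma'(0)\|$. Since $\mu\mapsto X^\mu$ is a submersion, $\gamma(\varepsilon)=X^{\varepsilon\mu+o(\varepsilon)}$. Hence, for $\varepsilon\downarrow0$,
$$d(\gamma(0),\gamma(\varepsilon))\le\varepsilon\|\gamma'(0)\|+o(\varepsilon).$$
By (3) and the triangle inequality, the continuous function $r\mapsto d(f(0),f(re^{i\theta}))$ has upper right derivative at most $1/(1-r^2)$. It is therefore at most $\operatorname{artanh}r$. ∎

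### 4.2. Proof of (B)

Choose a smooth Hermitian metric $h_0$ on $\widehat{\mathcal L}$ over the compactified curve. Then $\varphi=\log\big((s,s)/h_0(s,s)\big)$ is a smooth function on $C$, and
$$\Theta=\frac{dA}{\pi}-c_1(h_0)+\frac1{4\pi}\Delta\varphi\,dx\wedge dy,\qquad dA=\frac{dx\wedge dy}{(1-|t|^2)^2}. \tag{4}$$
Here $dA$ is the hyperbolic area form of curvature $-4$. By Gauss–Bonnet the first term integrates to $-\chi(C)/2$, and the Chern form $c_1(h_0)$ integrates to $\deg\widehat{\mathcal L}$. It remains to show that the last term contributes nothing. If $C$ is compact, this is Stokes' theorem.

*Growth at a cusp.* Write a nonzero $\sigma\in H^{1,0}(X_t)$ as $\sigma'+\sigma''$ in the Hodge decomposition of $X_0$. Then $|\sigma|_0^2=\|\sigma'\|^2+\|\sigma''\|^2$ is the square of a fixed norm on $V$, and $(\sigma,\sigma)=\|\sigma'\|^2-\|\sigma''\|^2>0$. Apply the Lemma, which depends only on (A), to $\sigma'/\|\sigma'\|$ and $\sigma/\|\sigma'\|$. This gives
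$$\tfrac12(1-|t|^2)\,|\sigma|_0^2\ \le\ (\sigma,\sigma)\ \le\ |\sigma|_0^2 . \tag{5}$$

For a given cusp, uniformize $C$ by the upper half-plane so that the cusp is at $\infty$, with stabilizer generated by $\tau\mapsto\tau+1$. Take $t=(\tau-i)/(\tau+i)$. By the definition of the Deligne extension, a local generator of $\widehat{\mathcal L}$ has the form
$$s=e^{\tau N}v(e^{2\pi i\tau}),$$
with $N$ nilpotent, $v$ holomorphic and $V$-valued, and $v(0)\ne0$.

Let $0\le\operatorname{Re}\tau\le1$ and $R=\operatorname{Im}\tau\to\infty$. Both $e^{\tau N}$ and its inverse are polynomial in $\tau$, so $\log|s|_0=O(\log R)$. Also $1-|t|^2$ is comparable to $1/R$. By (5), $\varphi=O(\log R)$.

*The boundary term.* Let $C_R$ be $C$ with the regions $\operatorname{Im}\tau>R$ removed at all cusps, and put
$$m(R)=\sum_{\text{cusps}}\int_0^1\varphi(\rho+iR)\,d\rho .$$
By Green's formula, the last term of (4) has integral $m'(R)/4\pi$ over $C_R$. Since $m(R)=O(\log R)$, the mean value theorem gives $R_n\in[n,2n]$ with $m'(R_n)\to0$.

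Integrate (4) over $C_{R_n}$ and let $n\to\infty$. Since $\Theta\ge0$, the left side tends to $\int_C\Theta$. The right side tends to $-\chi(C)/2-\deg\widehat{\mathcal L}$. ∎
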